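\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Open and Hidden Charm Poles\\ without a Choice of Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive bounds on the poles generated by the lowest order interaction of charmed mesons. They hold for all positive short range form factors, local or not. The hidden charm scalar and axial states always exist, either bound or as virtual states within 11 MeV of threshold. The $D_{s0}^*(2317)$ mass limits the exotic $D\bar K$ attraction to 70\% of what is needed to bind, and this channel always has a virtual state between 2307 and 2349 MeV.
\end{abstract}

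\section{Introduction}

Several mesons with open or hidden charm lie just below an s-wave threshold and can be understood as poles produced by the interaction of two lighter mesons. Gamermann, Oset, Strottman and Vicente Vacas \cite{source,meu1,meu2} obtained the $D_{s0}^*(2317)$, $D_{s1}(2460)$ and $X(3872)$ in this way, and predicted a $D\bar D$ scalar and a $D\bar D^*$ axial of negative G-parity. They also found broad exotic states where other authors had narrow ones \cite{kolo,hoff}, and left that sector as model dependent.

Later work added heavy quark symmetry, higher orders and lattice input \cite{nieves,dong,alba}, an off-shell kernel \cite{geng} and left-hand cuts \cite{lutz}. An exotic virtual state is now favored \cite{alba,cheung,yeo}, and exotic bound states were excluded in the $SU(3)$ limit for a natural subtraction constant \cite{hyodo}. Each of these calculations adopts a particular regulator or parametrization. Varying its parameters does not tell what a form factor of another shape would give.

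In this work we keep the tree level amplitudes and leave the form factor free. We prove that an attraction of Born scattering length $a$ always produces a bound state, or a virtual state of momentum at most $1/(3a)$, and that the constant is optimal. We also prove that, for a given bound state, a sharp cutoff gives the largest possible attraction at threshold. The usual on-shell calculation thus becomes a bound on its off-shell extensions. Section 2 derives these statements and a third one on complex poles. Section 3 applies them to the charm sectors.

\section{Framework}

Let channel $i$ contain mesons of masses $M_i$, $m_i$, with center of mass energies $E_i$, $\omega_i$ and relativistic momentum $k_i=i\kappa_i$. Channel 1 has the lowest threshold. The vector exchange, or Weinberg-Tomozawa, amplitude is $V_{ij}=-C_{ij}(s-u)/4f^2$. Its s-wave projection, divided by $-8\pi\sqrt s$, is
\be
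a_{ij}={C_{ij}\over64\pi f^2\sqrt s}\left(3s-\Sigma_{ij}-{\Delta_i\Delta_j\over s}\right),\qquad
a_{ii}={C_{ii}\over8\pi f^2}\,{E_i\omega_i-\kappa_i^2/2\over E_i+\omega_i}, \label{a}
\ee
where $\Delta_i=M_i^2-m_i^2$ and $\Sigma_{ij}$ is the sum of the four squared masses. For $C_{ii}>0$, $a_{ii}$ decreases as $\kappa_i^2$ grows and vanishes at a finite $\kappa_i$.

We iterate this amplitude without the on-shell factorization, through the radial equation
\be
-u_i''+\kappa_i^2u_i=\sum_ja_{ij}(s)\,\Gamma u_j,\qquad u_i(0)=0. \label{wave}
\ee
The form factor is any operator on $L^2(0,\infty)$ of the form
\be
\Gamma=\sqrt w\,P\sqrt w,\qquad w(r)\ge0,\qquad\int_0^\infty r^2w\,dr=1. \label{class}
\ee
Here $0\le P\le1$ is self-adjoint, maps non-negative functions to non-negative functions, and leaves the unit vector $e_0=r\sqrt w$ fixed. The normalization says that the Born amplitude at zero momentum is $a_{ij}$. The choice $P=1$ gives a local potential of arbitrary shape. The choice $P=|e_0\ra\la e_0|$ gives a separable one, which includes Gaussian, monopole and dipole regulators with any cutoff. We assume $\int rw\,e^{2\eta_0r}dr<\infty$ for some $\eta_0$ larger than the virtual momenta considered.

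With $j_p=\sin(pr)/p$, the free Green function is
\be
g_\kappa(r,r')={1\over2}\int_{|r-r'|}^{r+r'}e^{-\kappa t}dt
={2\over\pi}\int_0^\infty{p^2dp\over p^2+\kappa^2}\,j_p(r)j_p(r'). \label{g}
\ee
The first form holds for all complex $\kappa$, and the second is used for $\kappa\ge0$. Define
\be
K(\kappa)=\sqrt w\,g_\kappa\sqrt w,\qquad A(\kappa)=\sqrt P\,K(\kappa)\sqrt P,\qquad h_p=\sqrt P\sqrt w\,j_p .
\ee
For $\re\kappa>-\eta_0$ we have $|g_\kappa|\le\sqrt{rr'}\,e^{\eta_0(r+r')}$, so $A$ is compact and analytic there. For real $p$, $|j_p|\le r$ gives $\|h_p\|\le1$. With $\cA={\rm diag}\,A(\kappa_i)$, the scattering amplitude of eq.~(\ref{wave}) is
\be
F_{ij}=\la h_{k_i},[(1-a\cA)^{-1}a]_{ij}\,h_{k_j}\ra , \label{F}
\ee
continued analytically in the momenta. It can have a pole only where $1-a\cA$ has a null vector. For a separable sharp cutoff, $h_p=\theta(\Lambda-p)$, it takes the algebraic on-shell form \cite{gnor}, with $A$ replaced by the loop function
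\be
G_\Lambda(\kappa)={2\over\pi}\int_0^\Lambda{p^2dp\over p^2+\kappa^2}={2\over\pi}\left(\Lambda-\kappa\arctan{\Lambda\over\kappa}\right).
\ee

Virtual states lie at $\kappa=-\eta<0$. There eq.~(\ref{g}) gives
\be
g_{-\eta}=g_\eta+2\eta\,|j_{i\eta}\ra\la j_{i\eta}|,\qquad A(-\eta)=A(\eta)+2\eta\,|h_{i\eta}\ra\la h_{i\eta}| . \label{second}
\ee
Hence $g_\kappa$ and $A(\kappa)$ are positive semidefinite for real $\kappa$ of either sign. This is what allows variational arguments on the second sheet.

Let $\lambda(\kappa)$ be the largest eigenvalue of $A(\kappa)$. At or below the first threshold, with $\kappa=\kappa_1$ real and the other $\kappa_i$ positive, let $\mu(\kappa)$ be the top of the spectrum of $\sqrt\cA\,a\sqrt\cA$. It is continuous in $\kappa$, and a trial vector in channel 1 shows that
\be
\mu(\kappa)\ge a_{11}\lambda(\kappa), \label{mu}
\ee
with equality for a single attractive channel. By the Birman-Schwinger principle \cite{bs}, the ground state has $\mu=1$. We say that a sector binds if $\mu(\kappa)\ge1$ for some $\kappa\ge0$. In one channel $\mu$ falls to zero together with $a$, so binding implies a pole at threshold or below it on the first sheet.

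\medskip\noindent
{\bf Theorem 1.} {\it For every form factor (\ref{class}),
\be
\lambda(-\eta)\ge3\eta,\qquad\lambda(0)\ge{6\over5R},\qquad R^2={5\over3}\la r^2\ra={5\over3}\int r^4w\,dr. \label{lower}
\ee
If $3\eta\,a_{11}\ge1$ at $\kappa=-\eta$, then either the sector binds or it has a virtual state with $-\eta\le\kappa<0$.}

\medskip
We argue as for the equilibrium charge in electrostatics. Put $q=rw$, so that $\int rq\,dr=1$ and $\lambda(\kappa)\ge\la e_0,A(\kappa)e_0\ra=\la q,g_\kappa q\ra$. Positivity of $g_\kappa$ on $q-q_0$ gives
\be
\lambda(\kappa)\ge2\la q,g_\kappa q_0\ra-\la q_0,g_\kappa q_0\ra . \label{var}
\ee
We take a uniform ball, $q_0=3r\,\theta(b-r)/b^3$. The function $g_\kappa q_0$ is the continuously differentiable solution of $-u''+\kappa^2u=q_0$ that vanishes at the origin and is proportional to $e^{-\kappa r}$ for $r>b$. For $\kappa=-\eta$ and $b=1/\eta$ it is
\be
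g_{-\eta}q_0=\begin{cases}3\eta r,&r<1/\eta,\\ 3e^{\eta r-1},&r>1/\eta.\end{cases}
\ee
Since $e^{x-1}\ge x$, this is at least $3\eta r$ everywhere. Thus $\la q,g_{-\eta}q_0\ra\ge3\eta=\la q_0,g_{-\eta}q_0\ra$, and eq.~(\ref{var}) gives the first bound.

For $\kappa=0$ and $b=R$, $g_0q_0$ equals $r(3R^2-r^2)/2R^3$ inside the ball. Outside it equals 1, which exceeds the same cubic. So $\la q,g_0q_0\ra\ge(3R^2-\la r^2\ra)/2R^3=6/5R$, with equality for $q=q_0$. This gives the second bound.

Now suppose that the sector does not bind. Then $\mu(0)<1$, while $\mu(-\eta)\ge1$ by eqs.~(\ref{mu}) and (\ref{lower}). Hence $\mu(-\eta')=1$ for some $0<\eta'\le\eta$, and $1-a\cA$ has a null vector $x$ there. At $\kappa=+\eta'$ this operator is invertible, so eq.~(\ref{second}) gives
\[
x=2\eta'\,(1-a\cA)^{-1}a\,h\;\la h,x\ra ,
\]
with $\cA$ on the first sheet and $h=h_{i\eta'}$ in channel 1. Therefore $\la h,x\ra\ne0$ and $2\eta'F_{11}=1$. The second sheet amplitude is $F_{11}/(1-2\eta'F_{11})$, again by eq.~(\ref{second}), and so it has a pole. This completes the proof.

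The constant 3 cannot be increased. Take the separable uniform ball of radius $1/\eta$ and a constant $a=1/3\eta$. Then $\lambda(\kappa)=\la q_0,g_\kappa q_0\ra$ is strictly decreasing, and the only real pole is at $\kappa=-\eta$.

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that $\mu\le1$ at an energy where $0<\kappa_1<\kappa_2$, $a_{11}>0$ and $a_{22}\ge0$. Let $\Lambda$ satisfy, at that energy,
\be
G_\Lambda(\kappa_1)\left[a_{11}+a_{12}^2\,G_\Lambda(\kappa_2)\right]\ge1. \label{fit}
\ee
Then, for $0\le\eta\le\kappa_1$,
\be
\lambda(\eta)\le G_\Lambda(\eta),\qquad\lambda(-\eta)\le G_\Lambda(\eta)+2\eta B(\eta), \label{upper}
\ee
where $B(\eta)=\la j_{i\eta},\Gamma j_{i\eta}\ra$ is the on-shell form factor. In particular $\lambda(0)\le2\Lambda/\pi$.}

\medskip
The proof uses the bathtub principle \cite{lieb}. For a unit vector $e$, the function $v(p)=|\la h_p,e\ra|^2$ lies between 0 and 1, and
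\[
\la e,A(\kappa)e\ra={2\over\pi}\int_0^\infty{p^2v(p)\,dp\over p^2+\kappa^2},\qquad\kappa\ge0 .
\]
Define $L$ by $\la e,A(\kappa)e\ra=G_L(\kappa)$. For $\kappa'\ge\kappa$ the ratio $\rho(p)=(p^2+\kappa^2)/(p^2+\kappa'^2)$ is non-decreasing, and
\be
\la e,A(\kappa')e\ra-G_L(\kappa')={2\over\pi}\int_0^\infty{p^2dp\over p^2+\kappa^2}\,[v(p)-\theta(L-p)]\,[\rho(p)-\rho(L)]\ge0 . \label{bath}
\ee
The term in $\rho(L)$ integrates to zero by the definition of $L$, and the two brackets have the same sign.

Let $e$ be the top eigenvector of $A(\kappa_1)$, with eigenvalue $\lambda=G_L(\kappa_1)$. Apply $\mu\le1$ to the vector with components $e$ and $a_{12}\sqrt{\lambda A(\kappa_2)}\,e$ in the first two channels and zero in any others. Dropping the term in $a_{22}\ge0$ and using eq.~(\ref{bath}), we get
\[
1\ge\lambda\left[a_{11}+a_{12}^2\la e,A(\kappa_2)e\ra\right]\ge G_L(\kappa_1)\left[a_{11}+a_{12}^2G_L(\kappa_2)\right].
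\]
The right side increases strictly with $L$, so $L\le\Lambda$. Next write $\lambda(\eta)=G_{L'}(\eta)$ and apply eq.~(\ref{bath}) to the top eigenvector of $A(\eta)$. This gives $\lambda(\kappa_1)\ge G_{L'}(\kappa_1)$, so $L'\le L\le\Lambda$. The first bound in eq.~(\ref{upper}) follows, and eq.~(\ref{second}) then gives the second.

The first bound used only $\|h_p\|\le1$. It therefore also covers the sharp cutoff, which saturates it when eq.~(\ref{fit}) is an equality and $a_{22}=0$.

\medskip\noindent
{\bf Theorem 3.} {\it Consider a pole, real or complex, with $\re\kappa_i\ge x_i>-\eta_0$. For one channel, and for two channels with $a_{11}=a_{22}=0$, one has respectively
\be
|a|\,\lambda(x_1)\ge1,\qquad|a_{12}|^2\lambda(x_1)\lambda(x_2)\ge1. \label{complex}
\ee
For one attractive channel and real $k>0$ with $a\lambda(0)<1$, the phase shift obeys $0\le\tan\delta\le ka/(1-a\lambda(0))$.}

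\medskip
This is a Perron-Frobenius argument. Multiplying a null vector of $1-a\cA$ by $\sqrt P$ gives a nonzero solution of $\chi_i=\sum_ja_{ij}PK(\kappa_j)\chi_j$. By eq.~(\ref{g}), $|g_{\kappa_j}|\le g_{x_j}$ pointwise, so
\[
|\chi_i|\le\sum_j|a_{ij}|\,PK(x_j)\,|\chi_j| .
\]
Iterating, we see that $|a|PK(x_1)$, respectively $|a_{12}|^2PK(x_2)PK(x_1)$, has spectral radius at least 1. These operators have the same nonzero spectrum as $|a|A(x_1)$ and $|a_{12}|^2A(x_2)A(x_1)$, which proves eq.~(\ref{complex}).

For real $k$, let $A_R$ be $A$ built with the kernel $\re g_{-ik}$. Then $A(-ik)=A_R+ik|h_k\ra\la h_k|$, and $\tan\delta=ka\la h_k,(1-aA_R)^{-1}h_k\ra$. The same argument with $|\re g_{-ik}|\le g_0$ gives $\|A_R\|\le\lambda(0)$, and the last claim follows.

\section{Results}

All our numbers are obtained by substitution in the formulas above. We use the masses, in MeV, $m_\pi=138.0$, $m_K=495.6$, $m_\eta=547.9$, $m_D=1867.2$, $m_{D_s}=1968.3$, $m_{D^*}=2008.6$ and $m_{D_s^*}=2112.2$. For open charm we take the chiral value $f=93$ MeV and a form factor common to the channels of a given $J^P$. The axial sector follows from $D_{(s)}\to D_{(s)}^*$, with the polarization factor set to one.

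The $D_{s0}^*(2317)$ belongs to the isoscalar $DK$, $D_s\eta$ system, with $C_{11}=2$, $|C_{12}|=\sqrt3$ and $C_{22}=0$ \cite{hoff}. At threshold $a_{11}=0.711$ fm. By eqs.~(\ref{mu}) and (\ref{lower}), this sector and its axial partner bind for every form factor with $\sqrt{\la r^2\ra}\le0.66$ fm, with no fitted constant. The radius for $\rho$ exchange is 0.62 fm.

Conversely, we require that the interaction does not bind more deeply than observed, that is, $\mu\le1$ at the masses of the $D_{s0}^*(2317)$ and $D_{s1}(2460)$. Table \ref{tab} gives values of $\Lambda$ that satisfy eq.~(\ref{fit}). They imply $\lambda(0)\le385.2$ MeV for the scalars and $\lambda(0)\le382.7$ MeV for the axials.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|ccc}
$J^P$&$\sqrt s$&$\kappa_1$&$\kappa_2$&$a_{11}$&$|a_{12}|$&$\Lambda$&$G_\Lambda(\kappa_1)$&$G_\Lambda(\kappa_2)$\\ \hline
$0^+$&2317.8&185.0&386.9&3.323&2.602&605&235.1&138.4\\
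$1^+$&2459.5&185.7&391.0&3.373&2.632&601&232.3&135.2
\end{tabular}
\caption{Input for eq.~(\ref{fit}). The $a_{ij}$ are in GeV$^{-1}$ and the rest in MeV.}\label{tab}
\end{table}

For hidden charm we keep the vector exchange term in the isoscalar $D\bar D$ and $D\bar D^*$ channels and neglect the decays to lighter mesons. The Lagrangian of \cite{meu2} gives $C=2+\psi=1.76$ for both G-parities, where $\psi$ is its $SU(4)$ breaking factor, and $f=165$ MeV. At $\eta=140$ MeV one finds $3\eta a=1.003$ for $D\bar D$ and $1.04$ for $D\bar D^*$. By Theorem 1, {\it the scalar and the two axials exist for every form factor with $\eta_0>140$ MeV. Each is either bound or a virtual state less than 11 MeV below its threshold.} Closed channels do not affect the argument. With $f=93$ MeV, $\eta=45$ MeV suffices and the distance is 1.1 MeV.

A recent lattice study finds no $D\bar D$ pole near threshold \cite{wilson}. If this is confirmed, a softer form factor cannot account for it. The strength itself would have to be smaller, or be compensated by repulsion.

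We turn to the exotic states. The isoscalar $D\bar K$ system is a single channel with $C=1$. At threshold $a=1.802$ GeV$^{-1}$, and $a=1.829$ GeV$^{-1}$ for $D^*\bar K$. In both cases
\be
a\lambda(0)\le0.70 .
\ee
Both factors decrease below threshold, so {\it neither system binds, whatever the form factor}. Since $0\le A(0)\le\lambda(0)$, eq.~(\ref{F}) places the $D\bar K$ scattering length between $a$ and $a/(1-a\lambda(0))$, that is, between 0.35 and 1.17 fm. The bound states of \cite{hoff} were obtained with subleading terms. Our bound shows that, at fixed $D_{s0}^*$ and $D_{s1}$ kernels, such terms must raise the exotic strength by more than 40\%.

To locate the poles on the second sheet we assume
\be
\eta_0>205\ {\rm MeV},\qquad B(105\ {\rm MeV})\le1.2 . \label{range}
\ee
These conditions are mild. For a Yukawa density of mass $m$ and any $P$, $B(\eta)\le-\ln(1-y)/y$ with $y=4\eta^2/m^2$. Both therefore hold for every $m\ge420$ MeV, well below the $\rho$ mass.

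At $\eta=205$ MeV one has $3\eta a=1.001$ for $D\bar K$ and $1.017$ for $D^*\bar K$. Since binding is excluded, Theorem 1 gives a virtual state with $\eta\le205$ MeV. On the other side, eq.~(\ref{upper}) bounds $\lambda(-105\ {\rm MeV})$ by 544 and 542 MeV. Multiplied by the threshold values of $a$, both stay below 1, so Theorem 3 excludes $\eta\le105$ MeV. Converting to energies, {\it every admissible form factor gives exotic virtual states with}
\be
2307\ {\rm MeV}<M(D\bar K)<2349\ {\rm MeV},\qquad2449\ {\rm MeV}<M(D^*\bar K)<2491\ {\rm MeV}. \label{window}
\ee
For comparison, the next-to-leading order on-shell amplitude fitted to lattice data gives $2342^{+13}_{-41}$ MeV for the scalar, while its axial pole lies off the real axis \cite{alba}.

There is also no narrow $D\bar K$ resonance at low energy. At $k=490$ MeV, $a\lambda(0)<0.99$, so the phase shift stays below $90^\circ$ up to $\sqrt s=2.62$ GeV. Now let $k$ be complex, with $|k|\le k_0=280$ MeV and $|\im k|\le\eta=50$ MeV. Using $\re\sqrt z\ge\sqrt{\re z}$ in eq.~(\ref{a}),
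\[
|a|\le{1\over8\pi f^2}\,{\sqrt{m_D^2+k_0^2}\sqrt{m_K^2+k_0^2}+k_0^2/2\over\sqrt{m_D^2-\eta^2}+\sqrt{m_K^2-\eta^2}}<2.173\ {\rm GeV}^{-1}.
\]
As $B$ increases with $\eta$, eq.~(\ref{upper}) gives $\lambda(-\eta)<458$ MeV. The product is below 1, and the region contains no pole.

The isovector $D_s\pi$, $DK$ system has $C_{11}=C_{22}=0$ and $|C_{12}|=1$. LHCb has reported a candidate $T_{c\bar s}$ here, with central values $M=2327$ MeV and width 96 MeV \cite{lhcb}, and it has been attributed to this off-diagonal interaction \cite{paradigm}. Consider the disc $|\sqrt s-2327\ {\rm MeV}|\le90$ MeV, on either sheet of $D_s\pi$ and the first sheet of $DK$.

At the center, the pion energy $\omega=(s-\Delta_1)/2\sqrt s$ is 335.1 MeV and $|a_{12}|=1.560$ GeV$^{-1}$. Bounding their derivatives in $\sqrt s$ term by term on the disc gives $0.886$ and $3.47$ GeV$^{-2}$. Hence $\re\omega\ge255$ MeV, $|\im\omega|\le80$ MeV and $|a_{12}|\le1.88$ GeV$^{-1}$. From $k_1^2=\omega^2-m_\pi^2$,
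\[
|\im k_1|\le{\re\omega\,|\im\omega|\over\sqrt{(\re\omega)^2-(\im\omega)^2-m_\pi^2}}<105\ {\rm MeV}.
\]
We may therefore take $x_1=-105$ MeV and $x_2=0$ in eq.~(\ref{complex}), whose left side is at most $1.88^2\times0.544\times0.3852<0.75$. The disc contains no pole. Thus {\it the interaction of chiral strength cannot generate a $T_{c\bar s}$ at the reported central values with any admissible form factor}.

All the exclusions remain valid for larger $f$. If the $a_{ij}$ are multiplied by $t\le1$, eq.~(\ref{fit}) holds with $\Lambda/t$, because $tG_{\Lambda/t}(\kappa)=G_\Lambda(t\kappa)\ge G_\Lambda(\kappa)$. For $\eta\le105$ MeV the bound on $t\lambda(-\eta)$ becomes $G_\Lambda(t\eta)+2.4\,t\eta$. This increases with $t$, since $dG_\Lambda/d\kappa\ge-1$. The lower ends in eq.~(\ref{window}) do depend on $f$. For $f=105$ MeV, Theorem 1 applies with $\eta=335$ MeV, provided $\eta_0$ exceeds this value, and gives $M(D\bar K)>2202$ MeV.

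These are statements about eq.~(\ref{wave}) with the amplitudes (\ref{a}), and not about QCD. Higher chiral orders, pion exchange, channels with light vector mesons and flavor dependence of the form factor are not included. Within this framework, the existence of the hidden charm poles and the virtual nature of the isoscalar exotic states do not depend on the form factor.

\end{document}
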